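\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathscr P}
\newcommand{\Law}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\hs}{\hat\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{\bf A Short Proof of Exponential Ergodicity for Non-Dissipative
McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang's theorem on McKean-Vlasov SDEs with Lyapunov and monotone conditions is
derived from a single It\^o inequality, for a coupling whose noise is reflected in a
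smoothly tilted mirror. No coupling time, restarting or differentiation of the
transportation cost is needed. The original statement requires four corrections, and
each is shown to be necessary by an example.
\end{abstract}

\section{Introduction}

Let $L=\frac12{\rm tr}(a\nabla^2)+b\cdot\nabla$ be a non-degenerate diffusion operator
on $\R^d$ with regular coefficients. By the Harris theorem, the associated process is
exponentially ergodic once $LV\le K_0-K_1V$ for some $K_1>0$ and some function $V$ tending
to infinity. The drift need not be dissipative at any distance. Following \cite{HMS,EGZ},
the convergence can be expressed as a contraction of the transportation cost induced by
\begin{equation}\label{cost}
c(x,y):=\psi(|x-y|)\,G(x,y),\qquad G(x,y):=1+\beta V(x)+\beta V(y),
\end{equation}
where $\psi$ is bounded and concave and $\beta>0$.

For McKean-Vlasov SDEs with weak interaction, results of this type were obtained in
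\cite{BUT,EGZ} for additive noise. Wang \cite[Theorem 2.1]{W} proved a contraction for
the cost \eqref{cost} which allows multiplicative noise, time dependent coefficients and
all initial laws integrating $V$. See also \cite{RSW} for time-periodic equations and
\cite{N} for a related result with a dissipative drift.

The proof in \cite{W} obtains well-posedness from a first It\^o estimate and an iteration
over an increasing family of invariant sets. It then couples two solutions by reflection
until they meet, and synchronously afterwards. Each regime needs another It\^o estimate.
Since the second regime does not contract, the coupling is restarted at every time from an
optimal transport plan, and the rate is recovered from a Dini derivative of the cost.

We replace these steps by one estimate, Lemma \ref{key}. The noise is reflected in
$\R^{d+1}$, in the mirror normal to $(X_t-Y_t,\ve)$. This mirror depends smoothly on
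$(X_t,Y_t)$, so nothing special happens when the two processes meet. The drift of
$c(X_t,Y_t)$ is bounded by an affine function of one parameter $\eta\in[0,1]$, and only
the two endpoints have to be checked. The choice $\ve=\infty$ gives well-posedness, and
$\ve\to0$ gives the contraction by Gronwall's lemma. A midpoint argument shows that the
monotone condition contains the Lipschitz bound needed for Picard iteration. One
elementary fixed point lemma then yields both the solution and the invariant measure.

Coupling by reflection is due to \cite{LR,CL}, and the splitting of the diffusion matrix
to \cite{PW}. The idea of turning the reflection off near the diagonal and passing to a
limit is also known. It appears in \cite[Section 6]{E} and \cite{W15}, and for
McKean-Vlasov SDEs in \cite{EGZ,N}, which are the closest to our argument. The tilted
mirror is a variant of it that needs no cut-off functions. The quantity $\hat\W$ below,
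the way it cancels in the contraction estimate, and the form of the rate come from
\cite{W}. No result of these papers is used in the proof.

As printed, the theorem in \cite{W} is not correct (we refer throughout to the arXiv
version). Two factors are missing, one constant is wrong when $K_1<0$, and strong
well-posedness needs a condition on $\sigma$. We prove the theorem with these points
corrected and with no other restriction. Section 2.1 states it, Section 2.2 shows that
each correction is necessary, and Section 2.3, which is independent of Section 2.2,
contains the proof.

\section{Contraction under Lyapunov and monotone conditions}

Let $\PP$ be the space of probability measures on $\R^d$ with the weak topology, and let
$\Law_\xi$ denote the law of $\xi$. We study
\begin{equation}\label{MV}
\dd X_t=b_t(X_t,\Law_{X_t})\,\dd t+\sigma_t(X_t)\,\dd W_t,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion, and
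$b:[0,\infty)\times\R^d\times\PP\to\R^d$ and
$\sigma:[0,\infty)\times\R^d\to\R^d\otimes\R^m$ are measurable. For a function $V\ge0$ put
$$\PP_V:=\{\mu\in\PP:\mu(V)<\infty\},\qquad \PP_V^R:=\{\mu\in\PP:\mu(V)\le R\}.$$
A subset of $\PP_V$ is bounded if it lies in some $\PP_V^R$. We call \eqref{MV} weakly
(strongly) well-posed in $\PP_V$ if, from any starting time and any initial law (initial
value with law) in $\PP_V$, it has exactly one weak (strong) solution with marginals in
$\PP_V$. We then write $P_t^*\mu:=\Law_{X_t}$ for the solution with $\Law_{X_0}=\mu$.

\subsection{Main result}

Let $L_{t,\mu}:=\frac12{\rm tr}(\sigma_t\sigma_t^*\nabla^2)+b_t(\cdot,\mu)\cdot\nabla$.
Fix $l,\beta>0$ and $\psi\in C^2([0,l])$ with $\psi(0)=\psi'(l)=0$ and $\psi'>0$ on
$[0,l)$, and set $\psi(r):=\psi(l)$ for $r>l$. With $c,G$ as in \eqref{cost} and
$\mathscr C(\mu,\nu)$ the set of couplings of $\mu,\nu\in\PP_V$, define
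$$\W(\mu,\nu):=\inf_{\pi\in\mathscr C(\mu,\nu)}\pi(c),\qquad
\hat\W(\mu,\nu):=\inf_{\pi\in\mathscr C(\mu,\nu)}
\frac{\pi(c)}{\int\psi'(|x-y|)G(x,y)\,\pi(\dd x,\dd y)},$$
where a ratio with zero denominator is $+\infty$. These are $\mathbf W_{\psi,\beta V}$ and
$\hat{\mathbf W}_{\psi,\beta V}$ in \cite{W}. The triangle inequality may fail for $\W$.

\begin{enumerate}
\item[$(H_1)$] {\bf (Lyapunov)} $0\le V\in C^2(\R^d)$, $V(x)\to\infty$ as $|x|\to\infty$,
$\sup_{t,x}\frac{|\sigma_t^*\nabla V|}{1+V}(x)<\infty$, and there are
$K_0,K_1\in L^1_{loc}([0,\infty);\R)$ with
$$L_{t,\mu}V\le K_0(t)-K_1(t)V,\qquad t\ge0,\ \mu\in\PP_V.$$

\item[$(H_2)$] {\bf (Non-degeneracy)} $\sigma_t\sigma_t^*=\alpha_tI_d+\hs_t\hs_t^*$, where
$\alpha\in L^1_{loc}([0,\infty);(0,\infty))$ and
$\hs:[0,\infty)\times\R^d\to\R^d\otimes\R^d$ is measurable, with Lipschitz constant
$\|\nabla\hs_t\|_\infty$ locally integrable in $t$.

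\item[$(H_3)$] {\bf (Monotonicity)} $b$ is bounded on bounded subsets of
$[0,\infty)\times\R^d\times\PP_V$, and there are
$K,\theta,q\in L^1_{loc}([0,\infty);[0,\infty))$ such that
\begin{equation}\label{psi}
2\alpha_t\psi''(r)+K_t\,r\psi'(r)\le-q_t\psi(r),\qquad r\in[0,l],\ t\ge0,
\end{equation}
and, for $t\ge0$, $x,y\in\R^d$ and $\mu,\nu\in\PP_V$,
\begin{equation}\label{mon}
\begin{split}
\Gamma_t(x,\mu;y,\nu)&:=\la b_t(x,\mu)-b_t(y,\nu),x-y\ra
+\tfrac12\|\hs_t(x)-\hs_t(y)\|_{HS}^2-K_t|x-y|^2\\
&\;\le\theta_t|x-y|\,\hat\W(\mu,\nu).
\end{split}
\end{equation}
\end{enumerate}
The rate is built from
\begin{align*}
\kappa(t)&:=\inf_{|x-y|>l}\frac{K_1(t)\{V(x)+V(y)\}-2K_0(t)}{\beta^{-1}+V(x)+V(y)},\\
\alpha_{l,\beta}(t)&:=\sup_{0<|x-y|<l}
\frac{2\alpha_t|\nabla V(x)-\nabla V(y)|+\Xi_t(x,y)}{|x-y|\{\beta^{-1}+V(x)+V(y)\}},\\
\Xi_t(x,y)&:=\big|\{\hs_t(x)-\hs_t(y)\}
[(\hs_t^*\nabla V)(x)+(\hs_t^*\nabla V)(y)]\big|,
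\end{align*}
by setting
\begin{equation}\label{rate}
\lambda_t:=\min\big\{\kappa(t),\ q_t-\max\{2\beta K_0(t),-K_1(t)\}
-\alpha_{l,\beta}(t)\big\}.
\end{equation}
Letting $|x|\to\infty$ shows that $\lambda_t\le\kappa(t)\le K_1(t)$. So $\lambda$ is either
integrable on $[0,t]$ or has integral $-\infty$ there, in which case \eqref{EXP1} below
is void.

\begin{thm}\label{main}
Assume $(H_1)$--$(H_3)$.
\begin{enumerate}
\item[$(1)$] The SDE \eqref{MV} is weakly well-posed in $\PP_V$. It is also strongly
well-posed if for each $R>0$ there is $k\in L^1([0,R])$ such that
\begin{equation}\label{strong}
2\la b_t(x,\mu)-b_t(y,\mu),x-y\ra+\|\sigma_t(x)-\sigma_t(y)\|_{HS}^2\le k_t|x-y|^2
\end{equation}
whenever $t,|x|,|y|,\mu(V)\le R$. This holds for $\sigma=(\sqrt\alpha I_d,\hs)$, and for
any $\sigma$ that is locally Lipschitz in $x$, locally uniformly in $t$.
\item[$(2)$] For $t\ge0$ and $\mu,\nu\in\PP_V$,
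\begin{equation}\label{EXP1}
\W(P_t^*\mu,P_t^*\nu)\le\e^{-\int_0^t(\lambda_s-\theta_s)\dd s}\,\W(\mu,\nu).
\end{equation}
\item[$(3)$] If the data do not depend on $t$ and $\lambda>\theta$, then $P_t^*$ has
exactly one invariant measure $\bar\mu\in\PP_V$, and
\begin{equation}\label{EXP2}
\W(P_t^*\mu,\bar\mu)\le\e^{-(\lambda-\theta)t}\,\W(\mu,\bar\mu),
\qquad t\ge0,\ \mu\in\PP_V.
\end{equation}
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} Condition \eqref{psi} forces $\psi''\le0$. Hence
\begin{equation}\label{conc}
0\le\psi'(r)\le\psi'(0),\qquad r\psi'(r)\le\psi(r)\le\psi'(0)r.
\end{equation}
In particular, the extra concavity assumption in \cite{W} is automatic, and the constant
$c_\psi$ there equals $1$. The four corrections to \cite{W} are as follows.
\begin{enumerate}
\item[(a)] In \eqref{psi}, \cite{W} has $K_t\psi'$ instead of $K_tr\psi'$. Coefficients
satisfying that version are still covered. By \eqref{conc} they satisfy \eqref{psi} with
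$q_t-(1-l^{-1})^+K_t$ in place of $q_t$, and our proof uses $q\ge0$ only to obtain
$\psi''\le0$, which either version gives.
\item[(b)] In $\alpha_{l,\beta}$, \cite{W} has $\alpha_t$ instead of $2\alpha_t$.
\item[(c)] In \eqref{rate}, \cite{W} has $2\beta K_0$ instead of
$\max\{2\beta K_0,-K_1\}$. The two agree when $K_1\ge0$, and so always in case (3),
because $(H_1)$ at a minimum point of $V$ then gives $K_0\ge0$.
\item[(d)] Strong well-posedness is asserted in \cite{W} without \eqref{strong}, although
the lemma used there to prove it assumes a stronger form of \eqref{strong}.
\end{enumerate}

\subsection{Examples}

In this part $d=\alpha=1$, $\hs=0$, $\theta=0$ and $b=b(x)$ is smooth. For Examples
2.1--2.3 we take $\sigma=1$ and use a necessary condition for \eqref{EXP1}. Fix $x,y$ with
$r:=x-y\in(0,l)$ and let $\delta>0$. By Taylor's formula and $c\ge0$, there is a constant
$C$ such that for all $h,k\in\R$,
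$$c(x+h,y+k)\ge c+c_xh+c_yk+\tfrac12c_{xx}h^2+\tfrac12c_{yy}k^2
-\big(\tfrac12|c_{xy}|+\delta\big)(h^2+k^2)-C(h^4+k^4).$$
The integral of the right side against a coupling of $P_t^*\delta_x$ and $P_t^*\delta_y$
depends only on the marginals. The solution from $x$ has increments with first, second and
fourth moments $b(x)t+o(t)$, $t+o(t)$ and $O(t^2)$. Letting $t\to0$ and then $\delta\to0$,
we see that \eqref{EXP1} with a constant rate $\lambda$ implies
\begin{equation}\label{nec}
\{b(x)-b(y)\}\psi'G+\beta\psi\{LV(x)+LV(y)\}+2\min\{J,0\}\le-\lambda c,
\end{equation}
where $L=\frac12\partial^2+b\,\partial$ and
$J:=-c_{xy}=\psi''G+\beta\psi'\{V'(x)-V'(y)\}$.

\paragraph{Example 2.1 (correction (a)).} Let $V=x^2$. Choose $b$ with $b'\le K:=2$,
$b(x)=2x$ on $[-1,1]$ and $b(x)=-x$ for large $|x|$, so that $(H_1)$ holds with $K_1=1$.
Take $l=3$, $\psi'(r)=\e^{-r}-\e^{-3}$ and $q=0$. Then $2\psi''+K\psi'\le0$, and
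$\lambda\to0$ as $\beta\to0$. But at $(x,y)=(1,-1)$ the left side of \eqref{nec} tends to
$2\e^{-2}-4\e^{-3}>0$.

\paragraph{Example 2.2 (correction (b)).} Let $V=x^2$, $b=-4x^3$, $K=0$, $\psi=\sin$,
$l=\frac\pi2$, $q=2$ and $\beta=\frac13$. Since $LV=1-8x^4\le\frac32-4V$, we take
$K_0=\frac32$ and $K_1=4$, and then $\kappa>0$. Without the factor $2$ the rate would be
$\min\{\kappa,2-1-\frac23\}>0$. But \eqref{nec} with $y=-x\to0$ gives $\lambda\le0$.

\paragraph{Example 2.3 (correction (c)).} Let $V=\cosh x$, $b=\frac14\sin4x$, $K=1$,
$K_0=0$, $K_1=-\frac34$, $l=4$, $\psi'(r)=\e^{-r^2/4}-\e^{-4}$ and $q=0$. Then
$\kappa=-\frac34$ and $\alpha_{l,\beta}\le1$, so the uncorrected rate is at least $-1$.
Divide \eqref{nec} by $c$, let $x\downarrow y\in\pi\mathbb N$, and then let $y\to\infty$.
This gives $\lambda\le-\frac32+(\e^4-1)^{-1}<-1$.

\paragraph{Example 2.4 (correction (d)).} Let $V=x^2$, $b=-x$ and, as in Tanaka's example,
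$\sigma=1_{[0,\infty)}-1_{(-\infty,0)}$. Then $(H_1)$--$(H_3)$ hold. If $X$ is a solution
starting at $0$, then so is $-X$, with the same Brownian motion. Pathwise uniqueness fails.

\subsection{Proof of Theorem \ref{main}}

We begin with two elementary lemmas. The first lets us replace $\hat\W$, which may be
infinite, by a multiple of $\W$.

\begin{lem}\label{mid}
$\Gamma_t(x,\mu;y,\nu)\le 2\theta_t|x-y|\,\W(\mu,\nu)/\psi'(0)$.
\end{lem}

\begin{proof}
Let $z=\frac12(x+y)$ and $\varrho=\frac12(\mu+\nu)$. For $\pi\in\mathscr C(\mu,\nu)$, the
average of $\pi$ and the diagonal coupling of $\mu$ with itself belongs to
$\mathscr C(\mu,\varrho)$. In the ratio defining $\hat\W$, it has numerator
$\frac12\pi(c)$ and denominator at least $\frac12\psi'(0)$. So
$\hat\W(\mu,\varrho)\le\W(\mu,\nu)/\psi'(0)$, and likewise for $\hat\W(\varrho,\nu)$. Now
apply \eqref{mon} to both terms on the right of
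$\Gamma_t(x,\mu;y,\nu)\le2\Gamma_t(x,\mu;z,\varrho)+2\Gamma_t(z,\varrho;y,\nu)$.
\end{proof}

The second is a variant of Maia's two-metric form \cite{M} of Banach's theorem, in which
boundedness replaces the triangle inequality.

\begin{lem}\label{fix}
Let $(\mathcal E,\rho)$ be a non-empty complete metric space, and let $D\ge\rho$ be bounded
and lower semicontinuous on $\mathcal E\times\mathcal E$. If $\Phi:\mathcal E\to\mathcal E$
satisfies $D(\Phi x,\Phi y)\le\frac12D(x,y)$, then $\Phi$ has exactly one fixed point.
\end{lem}

\begin{proof}
Let $x_n=\Phi^nx_0$. For $m\ge n$ we have $D(x_n,x_m)\le2^{-n}\sup D$. Hence $x_n$
converges to some $x$, and $D(x_n,x)\le2^{-n}\sup D$. Then
$\rho(x_{n+1},\Phi x)\le\frac12D(x_n,x)\to0$, so $\Phi x=x$. Two fixed points satisfy
$D\le\frac12D$ and thus coincide.
\end{proof}

Let $\W_\psi$ be the Wasserstein distance of the bounded metric $\psi(|x-y|)$. It is a
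complete metric for the weak topology, and $\W$ is weakly lower semicontinuous
\cite[Chapters 4 and 6]{V}. On the closed set $\PP_V^R$ we have
$\W_\psi\le\W\le\psi(l)(1+2\beta R)$. So the triple $(\PP_V^R,\W_\psi,\W)$ is as in
Lemma \ref{fix} when $R\ge V(0)$.

\paragraph{A. The coupling and its It\^o inequality.}
Fix $T,R>0$ and let $\mathcal E:=C([0,T];\PP_V^R)$. Let $B$ and $\hat B$ be independent
Brownian motions in $\R^{d+1}$ and $\R^d$, and let $\Pi:\R^{d+1}\to\R^d$ drop the last
coordinate. For $\ve\in(0,\infty]$ define the unit vector
$$n(z):=\frac{(z,\ve)}{\sqrt{|z|^2+\ve^2}}\in\R^{d+1},\qquad z\in\R^d,$$
with $n:=(0,1)$ if $\ve=\infty$. Given $\gamma,\gamma'\in\mathcal E$, consider
\begin{align}
\dd X_t&=b_t(X_t,\gamma_t)\dd t+\sqrt{\alpha_t}\,\Pi\,\dd B_t
+\hs_t(X_t)\dd\hat B_t,\label{X}\\
\dd Y_t&=b_t(Y_t,\gamma'_t)\dd t+\sqrt{\alpha_t}\,\Pi(I_{d+1}-2n_tn_t^*)\dd B_t
+\hs_t(Y_t)\dd\hat B_t,\label{Y}
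\end{align}
where $n_t:=n(X_t-Y_t)$. Since $n$ is Lipschitz, this is a classical SDE with monotone
coefficients. For initial laws in $\PP_V$, both \eqref{X} and the pair
\eqref{X}--\eqref{Y} are well-posed; the routine verification is in part E. The matrix
$I_{d+1}-2n_tn_t^*$ is orthogonal. So by L\'evy's theorem, $Y$ solves an equation of the
form \eqref{X} with $\gamma'$ in place of $\gamma$.

By $(H_1)$, the process $\e^{\int_0^tK_1}V(X_t)-\int_0^t\e^{\int_0^sK_1}K_0(s)\dd s$ is a
local supermartingale, bounded below on $[0,T]$. Therefore
\begin{equation}\label{lyap}
\E V(X_t)\le\e^{-\int_0^tK_1}\,\E V(X_0)+\int_0^t\e^{-\int_s^tK_1}K_0(s)\,\dd s.
\end{equation}
The same bound holds for $Y$, and for any solution of \eqref{MV} with marginals in $\PP_V$.

Write
$$r_t:=|X_t-Y_t|,\quad G_t:=G(X_t,Y_t),\quad\phi_t:=\psi(r_t)G_t,\quad
\eta_t:=\frac{r_t^2}{r_t^2+\ve^2},$$
and let $H_t:=\Gamma_t(X_t,\gamma_t;Y_t,\gamma'_t)^+/r_t$, with $H_t:=0$ if $r_t=0$. By
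\eqref{mon} and Lemma \ref{mid},
\begin{equation}\label{H}
H_t\le\theta_t\min\big\{\hat\W(\gamma_t,\gamma_t'),\
2\W(\gamma_t,\gamma_t')/\psi'(0)\big\}.
\end{equation}

\begin{lem}\label{key}
Suppose that $\lambda\in L^1([0,T])$, or that $\ve=\infty$ (then $\eta_t\lambda_t:=0$).
There is a non-negative $C\in L^1([0,T])$, independent of $\ve,\gamma,\gamma'$, such that
\begin{equation}\label{ito}
\dd\phi_t\le\big\{[(1-\eta_t)C_t-\eta_t\lambda_t]\phi_t+H_t\psi'(r_t)G_t\big\}\dd t+\dd M_t
\end{equation}
for a local martingale $M$.
\end{lem}

\begin{proof}
We omit the index $t$. Put $Z=X-Y$, $u=Z/r$ (with $u=0$ if $r=0$), $\Delta=\hs(X)-\hs(Y)$
and $\dd w=\la n,\dd B\ra$. Then $w$ is a real Brownian motion and $\Pi n=\sqrt\eta\,u$, so
$$\dd Z=\{b(X,\gamma)-b(Y,\gamma')\}\dd t+2\sqrt{\alpha\eta}\,u\,\dd w+\Delta\,\dd\hat B.$$
Let $\dd N=2\sqrt{\alpha\eta}\,\dd w+\la\Delta^*u,\dd\hat B\ra$ and
$r_\delta=(r^2+\delta^2)^{1/2}$. The Hessian of $r_\delta$ as a function of $Z$ is at most
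$I_d/r_\delta$, and it equals $\delta^2/r_\delta^3$ in the direction $u$. As
$\eta\le r^2/\ve^2$, It\^o's formula gives
$$\dd r_\delta\le\Big\{\frac{Kr^2+Hr}{r_\delta}
+\frac{2\alpha\eta\delta^2}{r_\delta^3}\Big\}\dd t+\frac r{r_\delta}\dd N
\le\Big\{Kr+H+\frac{2\alpha\delta}{\ve^2}\Big\}\dd t+\frac r{r_\delta}\dd N.$$
Let $\delta\to0$. Since $\dd\la N\ra$ vanishes on $\{r=0\}$, we find that
$r-\int(Kr+H)\dd t-N$ is non-increasing. In particular, $r$ is a semimartingale.

Because $\psi'$ is Lipschitz, It\^o's formula holds for $\psi(r)$ with $\psi'':=0$ on
$[l,\infty)$, by the It\^o-Tanaka and occupation times formulas \cite[VI.1]{RY}. Using
$\psi'\ge0\ge\psi''$ and $\dd\la N\ra\ge4\alpha\eta\,\dd t$, we obtain
$$\dd\psi(r)\le\{2\alpha\eta\psi''+(Kr+H)\psi'\}\dd t+\psi'\dd N.$$
The covariations of $w$ with $X$ and $Y$ are $\sqrt{\alpha\eta}\,u\,\dd t$ and
$-\sqrt{\alpha\eta}\,u\,\dd t$ respectively. Hence
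$$\dd\la N,G\ra=\beta\big\la u,\ 2\alpha\eta\{\nabla V(X)-\nabla V(Y)\}
+\Delta[(\hs^*\nabla V)(X)+(\hs^*\nabla V)(Y)]\big\ra\dd t.$$
The product rule and $(H_1)$ now give $\dd\phi\le\{A(\eta)+H\psi'G\}\dd t+\dd M$, where
\begin{align*}
A(\eta):={}&\{2\alpha\eta\psi''+Kr\psi'\}G+\beta\psi\{2K_0-K_1V(X)-K_1V(Y)\}\\
&+\beta\psi'\{2\alpha\eta|\nabla V(X)-\nabla V(Y)|+\Xi(X,Y)\}.
\end{align*}
Since $A(\eta)=\eta A(1)+(1-\eta)A(0)$, it remains to bound $A(1)$ and $A(0)$.

If $r\ge l$, only the second term of $A(1)$ is present, and it is at most $-\kappa\phi$.
If $r<l$, then by \eqref{psi} and $r\psi'\le\psi$ the three terms are at most $-q\phi$,
$\max\{2\beta K_0,-K_1\}\phi$ and $\alpha_{l,\beta}\phi$. Thus $A(1)\le-\lambda\phi$.

Finally, $|\hs^*\nabla V|\le|\sigma^*\nabla V|$ and $(H_1)$ give
$\beta\,\Xi(X,Y)\le C_0\|\nabla\hs\|_\infty rG$ for a constant $C_0$. Thus $A(0)\le C\phi$
with $C:=K+2\beta|K_0|+|K_1|+C_0\|\nabla\hs\|_\infty$.
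\end{proof}

Since $\phi\ge0$, we may take expectations in \eqref{ito}, after multiplying by an
integrating factor, by localization and Fatou's lemma.

\paragraph{B. Well-posedness.}
After a time shift we may start at time $0$. Fix $T>0$ and the initial law $\mu\in\PP_V$,
and let $R\ge V(0)$ bound the right side of \eqref{lyap} on $[0,T]$. For
$\gamma\in\mathcal E$ let $(\Phi\gamma)_t:=\Law_{X_t}$, where $X$ solves \eqref{X} with
$\Law_{X_0}=\mu$. Then $\Phi$ maps $\mathcal E$ into itself. Take $\ve=\infty$ and
$Y_0=X_0$. By \eqref{ito}, \eqref{H} and $\psi'\le\psi'(0)$,
$$\W((\Phi\gamma)_t,(\Phi\gamma')_t)\le\E\phi_t
\le\int_0^tg_s\W(\gamma_s,\gamma_s')\,\dd s,\qquad
g_s:=2(1+2\beta R)\e^{\int_0^TC}\theta_s.$$
So $\Phi$ contracts
$D(\gamma,\gamma'):=\sup_{t\le T}\e^{-2\int_0^tg}\,\W(\gamma_t,\gamma_t')$ by the factor
$\frac12$. Define $\rho$ in the same way from $\W_\psi$. By Lemma \ref{fix}, $\Phi$ has a
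unique fixed point $\gamma$.

By $(H_2)$, equation \eqref{X} and the equation
\begin{equation}\label{frozen}
\dd X_t=b_t(X_t,\gamma_t)\dd t+\sigma_t(X_t)\dd W_t
\end{equation}
have the same martingale problem, hence the same unique solution law. The fixed point thus
gives a weak solution of \eqref{MV}. Conversely, by \eqref{lyap} the marginal flow of any
solution of \eqref{MV} lies in $\mathcal E$, so it is a fixed point of $\Phi$ and equals
$\gamma$. This proves weak well-posedness. Under \eqref{strong}, pathwise uniqueness holds
for \eqref{frozen}, and the Yamada-Watanabe theorem gives strong well-posedness.

\paragraph{C. Proof of \eqref{EXP1}.}
We may assume $\lambda\in L^1([0,T])$. Take $\ve<\infty$, $\gamma_t=P_t^*\mu$,
$\gamma_t'=P_t^*\nu$ and $R$ large enough. Let $(X_0,Y_0)$ have any law
$\pi\in\mathscr C(\mu,\nu)$. Then $(X_t,Y_t)$ is a coupling of $\gamma_t$ and $\gamma_t'$,
so \eqref{H} and the definition of $\hat\W$ give
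$$\E[H_t\psi'(r_t)G_t]\le\theta_t\,\E\phi_t.$$
(If $\E[\psi'(r_t)G_t]=0$, the left side is zero.) Moreover, by \eqref{conc},
$$(1-\eta_t)\phi_t\le\psi'(0)\frac{\ve^2r_t}{r_t^2+\ve^2}G_t\le\ve\psi'(0)G_t.$$
Write the bracket in \eqref{ito} as $-\lambda_t+(1-\eta_t)(C_t+\lambda_t)$, and recall that
$\E G_t\le1+2\beta R$. It follows that the bounded function
$f(t):=\e^{\int_0^t\lambda}\,\E\phi_t$ satisfies
$$f(t)\le\pi(c)+C'\ve+\int_0^t\theta_sf(s)\,\dd s,\qquad t\le T,$$
with $C'$ independent of $\ve$. By Gronwall's lemma,
$$\W(P_t^*\mu,P_t^*\nu)\le\E\phi_t
\le\e^{-\int_0^t(\lambda_s-\theta_s)\dd s}\{\pi(c)+C'\ve\}.$$
Let $\ve\to0$ and take the infimum over $\pi$.

\paragraph{D. Proof of \eqref{EXP2}.}
Here $K_1\ge\lambda>0$, and $(P_t^*)$ is a semigroup by uniqueness. By \eqref{lyap} it
preserves $\PP_V^R$ for $R:=\max\{V(0),K_0/K_1\}$. Choose $t$ with
$\e^{-(\lambda-\theta)t}\le\frac12$. By \eqref{EXP1} and Lemma \ref{fix}, $P_t^*$ has a
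unique fixed point $\bar\mu$ in $\PP_V^R$. Every $P_s^*\bar\mu$ is also such a fixed point,
so $\bar\mu$ is invariant. Taking $\nu=\bar\mu$ in \eqref{EXP1} gives \eqref{EXP2} and the
uniqueness in $\PP_V$.

\paragraph{E. Solvability of \eqref{X}--\eqref{Y}.}
We give the standard argument, because $b$ need not be continuous and $\alpha$ need not be
bounded away from zero. Write the pair as $\dd U=F_t(U)\dd t+\Sigma_t(U)\dd(B,\hat B)$. By
\eqref{mon} with $\mu=\nu$ and the Lipschitz continuity of $n$,
$$2\la F_t(z)-F_t(z'),z-z'\ra+\|\Sigma_t(z)-\Sigma_t(z')\|_{HS}^2
\le(2K_t+C_\ve\alpha_t)|z-z'|^2.$$
This gives pathwise uniqueness, and the same argument applies to \eqref{X} alone. The
supermartingale in part A excludes explosion. Apply the Yamada-Watanabe theorem
\cite[IX.1]{RY} to the equation stopped on leaving a ball. It then suffices to find a weak
solution for the coefficients $(\chi^2F,\chi\Sigma)$, for any
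$\chi\in C_c^\infty(\R^{2d};[0,1])$.

For these coefficients, $|\chi^2F_t|+\|\chi\Sigma_t\|^2$ is bounded by an integrable
function of $t$. Indeed, \eqref{mon} bounds $\|\hs_t(x)-\hs_t(y)\|^2$ locally by a multiple
of $1+K_t$. Also, $(H_1)$ bounds $(\hs_t^*\nabla V)(x_i)$ at points $x_1,\dots,x_d$ where
the gradients of $V$ form a basis, and such points exist since $V\to\infty$. A
deterministic time change therefore makes the coefficients bounded. If $b$ is continuous
in $x$, we are done by Skorokhod's theorem: an SDE with bounded measurable coefficients,
continuous in space, has a weak solution \cite[Section 6.1]{SV}.

In general, mollify $F$ in space to get $F^j$, and let $U^j=(X^j,Y^j)$ be corresponding
weak solutions. Their laws are tight; let $U^\infty$ be a limit point. We use Krylov's
estimate (\cite[Chapter 2]{K1}, \cite[Lemma 4.1]{K2}): if an It\^o process $\xi$ in $\R^d$
has drift $\mathfrak b$ and diffusion matrix $\mathfrak a$ with
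$\int_0^T(|\mathfrak b_t|+{\rm tr}\,\mathfrak a_t)\dd t\le\Lambda$ for a constant
$\Lambda$, then
$$\E\int_0^T(\det\mathfrak a_t)^{\frac1{d+1}}|h(t,\xi_t)|\,\dd t
\le C(d,\Lambda)\|h\|_{L^{d+1}}.$$
Both $X^j$ and $Y^j$ have diffusion matrix at least $\chi^2(U_t^j)\alpha_tI_d$. So
$$\E\int_0^T\alpha_t^{\frac d{d+1}}\chi^2(U_t^j)
\big\{|h(t,X_t^j)|+|h(t,Y_t^j)|\big\}\dd t\le C\|h\|_{L^{d+1}}$$
uniformly in $j$. This passes to $j=\infty$, first for $h\in C_c$ and then for Borel $h$.
Each of the two components of $F$ is locally bounded and depends on one space variable
only. Treating the times with $\alpha_t<\delta$ separately, we get for every $\delta>0$
$$\limsup_{i\to\infty}\ \sup_{j\le\infty}\ \E\int_0^T(\chi^2|F_t^i-F_t|)(U_t^j)\,\dd t
\le C\,{\rm Leb}\{t\le T:\alpha_t<\delta\}.$$
Since $\alpha>0$, the left side is zero. In the martingale problem for $U^j$ we may thus
replace $F^j$ by the spatially continuous $F^i$, let $j\to\infty$, and then let
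$i\to\infty$. This shows that $U^\infty$ is the required weak solution, and completes the
proof of Theorem \ref{main}. \qed

\end{document}
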